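\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rspace}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A Short Proof of Flip-connectivity\\ for Level-2 Hypertriangulations\footnote{{\bf MSC classes:} 52C20, 52C40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Edelsbrunner, Garber, Ghafari, Heiss, and Saghafian proved that four types of flips connect the level-$2$ hypertriangulations of any generic planar point set.
  We give a simpler proof.
  A double count shows that such a hypertriangulation encodes a triangulation of the set and a triangulation of each of its one-point deletions.
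  The theorem then follows from the classical flip-connectivity of constrained triangulations.
\end{abstract}

\section{Introduction}
\label{sec:1}

Exchanging the diagonals of a convex quadrangle is the most basic way to modify a triangulation in the plane.
Lawson \cite{Law72} showed that such flips lead from any triangulation to any other with the same vertices, and Dyn, Goren, and Rippa \cite{DGR93} showed that common edges can be kept along the way.

\medskip
Hypertriangulations extend this setting from a point set to the sums of $k$ of its points, where $k$ is called the level.
They arose for points in convex position in the work of Galashin \cite{Gal18} and Postnikov \cite{Pos18} on plabic graphs, and Olarte and Santos \cite{OlSa22} studied them for arbitrary configurations.
Edelsbrunner, Garber, Ghafari, Heiss, and Saghafian \cite{EGGHS26} defined four types of flips for them and proved the following theorem, which we prove again in Section~\ref{sec:4}.

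\begin{maintheorem}
  If no three points of a finite set $A \subseteq \Rspace^2$ are collinear, then any two level-$2$ hypertriangulations of $A$ are connected by a sequence of flips.
\end{maintheorem}

The proof in \cite{EGGHS26} rests on three geometric lemmas.
The first builds a level-$2$ hypertriangulation from a triangulation of $A$, the second shows that its white regions are star-convex, and the third uses star-convexity to recover a triangulation of $A$ from the black triangles.
Each has to treat the vertices of the convex hull separately from the interior points.
We replace all three by one double count, which treats all points alike and never examines the shape of a white region.
The only result we import is the theorem of Dyn, Goren, and Rippa.

\medskip
From \cite{EGGHS26} we keep the plan of following a sequence of level-$1$ flips on level~$2$, rearranging white triangles in between.
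The link between level~$2$ and the deletion of a point is known for Delaunay triangulations, see Lee \cite{Lee82} and \cite[Sect.~3.4]{EGS25}, and more generally for coherent subdivisions \cite[Sect.~3]{OlSa22}.
Recognizing a triangulation by counting triangles on the two sides of each segment is also standard; compare the cocircuit equations in \cite{DHSS96}.
Our contribution is the observation that these equations on level~$2$ directly imply the corresponding equations for $A$ and for all its one-point deletions.

\medskip
Sections~\ref{sec:2} and \ref{sec:3} recall hypertriangulations and their flips.
Section~\ref{sec:4} contains the proof, and Section~\ref{sec:5} comments on its scope.

\section{Introduction to Hypertriangulations}
\label{sec:2}

This section fixes the notation.
Throughout, $A \subseteq \Rspace^2$ is finite and \emph{generic}, meaning that no three of its points are collinear.
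Three points have only one level-$2$ hypertriangulation, so we assume $|A| \geq 4$.
For $p \in A$, we set $A_p = A \setminus \{p\}$.

A \emph{triangulation} of a finite set $P$ is a side-to-side tiling of $\conv P$ by triangles with vertices in $P$.
It need not use all points of $P$, and we identify it with its set of triangles.
For distinct $a, b \in A$, let $[ab]$ be the point $a+b$ with the \emph{label} $\{a,b\}$, and let $A^{(2)}$ be the set of these labeled points.
Some of them may be collinear or coincide.

\begin{definition}
  A \emph{level-$2$ hypertriangulation} of $A$ is a triangulation of $A^{(2)}$ in which each vertex carries a single label and the labels at the two ends of each edge have exactly one element in common.
\end{definition}

Three pairwise intersecting pairs either share an element or lie in a common triple.
Hence there are two kinds of triangles, both congruent to a triangle $t = abc$ spanned by $A$:
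\begin{itemize}
  \item the \emph{white} triangle $p+t$, with vertices $[pa], [pb], [pc]$, for $p \in A \setminus \{a,b,c\}$;
  \item the \emph{black} triangle $F(t)$, with vertices $[ab], [bc], [ca]$, which is the image of $t$ under the half-turn $x \mapsto a+b+c-x$.
\end{itemize}
The map $F$ is called the aging function in \cite{EGGHS26}.

\section{Flips in Hypertriangulations}
\label{sec:3}

This section recalls the flips on both levels.
All of them take place on four points.

\subsection{Flips on Level 1}
\label{sec:3.1}

Let $Q \subseteq A$ have four points, and for $q \in Q$ let $t_q$ be the triangle spanned by the other three.
The four triangles $t_q$ split into the two triangulations, $\tau$ and $\tau'$, of $Q$.
A \emph{flip} replaces $\tau$ by $\tau'$ in a triangulation that contains $\tau$.
It is of \emph{Type I} if $Q$ is in convex position, so that it exchanges two diagonals, and of \emph{Type II} otherwise, so that it inserts or removes a vertex of degree~$3$.

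We use the following classical result: if $P$ is generic and $E$ is a set of pairwise non-crossing segments spanned by $P$, then some triangulation with vertex set $P$ has all segments of $E$ as edges, and any two such triangulations are connected by Type-I flips that keep $E$; see \cite{DGR93} and also \cite[Sect.~1]{LMW19}.
We need it in terms of triangles.

\begin{proposition}
  \label{prop:classical}
  Let $P$ be generic, $|P| \geq 3$, and let $C$ be a set of non-overlapping triangles spanned by $P$.
  Then some triangulation of $P$ contains $C$, and any two that do are connected by flips that keep $C$.
\end{proposition}
\begin{proof}
  Discard the points of $P$ that lie inside triangles of $C$.
  In a triangulation that contains $C$, any remaining unused point can be inserted by a Type-II flip that keeps $C$.
  Now apply the classical result, with $E$ the set of sides of the triangles in $C$.
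\end{proof}

\subsection{Flips on Level 2}
\label{sec:3.2}

The next definition is that of \cite[Sect.~3.2]{EGGHS26}.
Each flip retiles a convex polygon and preserves its sides and the labels of its vertices.

\begin{definition}
  In a hypertriangulation, a flip of \emph{Type I} or \emph{II} is a flip as above whose four triangles have one color.
  A flip of \emph{Type III} acts on a parallelogram tiled by four triangles of alternating colors around a vertex.
  A flip of \emph{Type IV} acts on a centrally symmetric convex hexagon tiled by a middle triangle and three triangles of the other color.
  Both rotate the tiling by a half-turn and exchange the colors.
\end{definition}

To write the last two types as a formula, take $Q$, $\tau$, $\tau'$ as above and set
$$
  H(\tau) = \{ F(t_q) \mid t_q \in \tau \} \cup \{ q + t_q \mid t_q \in \tau' \} .
$$
\emph{Replacing $H(\tau)$ by $H(\tau')$ is a flip of Type III or IV}; see Figure~\ref{fig:flips}.
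Indeed, for $Q = \{a,b,c,d\}$, the half-turn $x \mapsto a+b+c+d-x$ sends each label to its complement in $Q$.
It thus exchanges $F(t_q)$ with $q+t_q$, and $H(\tau)$ with $H(\tau')$, so it suffices to look at one of the two.
\begin{itemize}
  \item If $abcd$ is a convex quadrangle and $\tau = \{abc, acd\}$, then $H(\tau)$ joins $[ac]$ to the sides of the parallelogram $[ab][bc][cd][da]$, in alternating colors.
  With the origin at the crossing of the diagonals, this parallelogram is the Minkowski sum of $ac$ and $bd$, so $[ac]$ lies in its interior.
  \item If $d$ lies inside $abc$ and $\tau = \{abc\}$, then $H(\tau)$ consists of the black triangle $[ab][bc][ca]$ and the three white ears of the hexagon $[ab][bd][bc][cd][ca][ad]$.
  With the origin at $d$, this hexagon is the Minkowski sum of $da$, $db$, and $dc$, so it is convex.
\end{itemize}

\begin{figure}[hbt]
  \centering
  \begin{tikzpicture}[scale=0.85, font=\scriptsize, line join=round]
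    \begin{scope}
      \fill[black!30] (-1,-0.9)--(1,-0.9)--(0.35,-0.2)--cycle;
      \fill[black!30] (-1,0.9)--(1,0.9)--(0.35,-0.2)--cycle;
      \draw (-1,-0.9) node[below]{$[ab]$}--(1,-0.9) node[below]{$[bc]$}--(1,0.9) node[above]{$[cd]$}--(-1,0.9) node[above]{$[da]$}--cycle;
      \draw (-1,-0.9)--(0.35,-0.2)--(1,0.9) (1,-0.9)--(0.35,-0.2)--(-1,0.9);
      \node at (-0.35,-0.12) {$[ac]$};
    \end{scope}
    \draw[<->] (1.4,0)--(2.2,0);
    \begin{scope}[xshift=3.6cm]
      \fill[black!30] (-1,-0.9)--(-1,0.9)--(-0.35,0.2)--cycle;
      \fill[black!30] (1,-0.9)--(1,0.9)--(-0.35,0.2)--cycle;
      \draw (-1,-0.9) node[below]{$[ab]$}--(1,-0.9) node[below]{$[bc]$}--(1,0.9) node[above]{$[cd]$}--(-1,0.9) node[above]{$[da]$}--cycle;
      \draw (-1,-0.9)--(-0.35,0.2)--(1,0.9) (1,-0.9)--(-0.35,0.2)--(-1,0.9);
      \node at (0.35,0.12) {$[bd]$};
    \end{scope}
    \begin{scope}[xshift=8cm]
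      \filldraw[fill=black!30] (-0.9,0.5)--(0,-1)--(0.9,0.5)--cycle;
      \draw (0,1) node[above]{$[ad]$}--(-0.9,0.5) node[left]{$[ab]$}--(-0.9,-0.5) node[left]{$[bd]$}--(0,-1) node[below]{$[bc]$}--(0.9,-0.5) node[right]{$[cd]$}--(0.9,0.5) node[right]{$[ca]$}--cycle;
    \end{scope}
    \draw[<->] (9.7,0)--(10.5,0);
    \begin{scope}[xshift=12.2cm]
      \filldraw[fill=black!30] (0,1) node[above]{$[ad]$}--(-0.9,0.5) node[left]{$[ab]$}--(-0.9,-0.5) node[left]{$[bd]$}--(0,-1) node[below]{$[bc]$}--(0.9,-0.5) node[right]{$[cd]$}--(0.9,0.5) node[right]{$[ca]$}--cycle;
      \filldraw[fill=white] (0,1)--(-0.9,-0.5)--(0.9,-0.5)--cycle;
    \end{scope}
  \end{tikzpicture}
  \caption{The exchange of $H(\tau)$ and $H(\tau')$. \emph{Left:} Type III. \emph{Right:} Type IV.}
  \label{fig:flips}
\end{figure}

\section{Level-2 Hypertriangulations}
\label{sec:4}

This section proves the theorem.
We first sort the triangles of a level-$2$ hypertriangulation, $U$, by setting
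$$
  T = \{ t \mid F(t) \in U \}
  \qquad \text{and} \qquad
  W_p = \{ t \mid p+t \in U \} \quad \text{for } p \in A .
$$
Let $C_p(T)$ be the set of triangles in $T$ that do not have $p$ as a vertex, and let $T_p$ be the union of $C_p(T)$ and $W_p$, counted with multiplicity.
Note that $T$ and the $T_p$ determine $U$.

\subsection{Deleting a Point}
\label{sec:4.1}

For a convex polygon $K$ with vertices in $A$ and distinct $a, b \in A$, let $\partial K(a,b)$ be $+1$ if $ab$ is a side of $K$ and $K$ lies to the left of the directed line from $a$ to $b$.
Let it be $-1$ if $ab$ is a side and $K$ lies to the right, and $0$ otherwise.
For a collection of polygons, add up these values.
We use two elementary facts.
\begin{enumerate}
  \item[(a)] For every $a$, we have $\sum_{b \neq a} \partial K(a,b) = 0$.
  \item[(b)] A collection $S$ of triangles spanned by $P \subseteq A$ with $\partial S = \partial \conv P$ is a triangulation of $P$.
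\end{enumerate}
Fact (a) holds because the two sides at a vertex contribute $+1$ and $-1$.
For (b), count the triangles that contain a moving point, and subtract $1$ when the point is in $\conv P$.
The result is $0$ far away, and it changes by $\pm (\partial S - \partial \conv P)(a,b) = 0$ when the point crosses a single segment $ab$.
So $S$ tiles $\conv P$, and the tiling is side-to-side by genericity.

\begin{lemma}
  \label{lem:deletion}
  For every level-$2$ hypertriangulation $U$ of $A$, the set $T$ is a triangulation of $A$, and $T_p$ is a triangulation of $A_p$ for every $p \in A$.
\end{lemma}
\begin{proof}
  Take distinct $p, a, b \in A$, and let $e$ be the directed segment from $[pa]$ to $[pb]$, a translate of $ab$.
  Among the triangles of $U$ that have $e$ as a side, with these labels, let $N$ be the number on the left of $e$ minus the number on the right.
  We compute $N$ in two ways.

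  \medskip
  The triangles that can have $e$ as a side are the white triangles $p + abc$ and the black triangle $F(pab)$.
  The former lie on the same side of $e$ as $abc$ does of $ab$.
  The latter is a half-turn of $pab$, so it lies on the side opposite to that of $pab$.
  Therefore
  \begin{equation}
    \label{eq:triangles}
    N = \partial W_p(a,b) - \partial \bigl( T \setminus C_p(T) \bigr)(a,b) = \partial T_p(a,b) - \partial T(a,b) .
  \end{equation}

  On the other hand, $U$ is a triangulation, so $N = 0$ unless $e$ lies on the boundary of $\conv A^{(2)}$.
  No point of $A^{(2)}$ is to the right of $e$ iff $\{p,a\}$ and $\{p,b\}$ are rightmost pairs, that is, iff $p$ is the only point of $A$ to the right of $ab$.
  In this case they are the only rightmost pairs, so $e$ is a boundary edge of $U$ and $N = +1$.
  Symmetrically, $N = -1$ if $p$ is the only point to the left of $ab$.
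  These are exactly the cases in which deleting $p$ turns $ab$ into a side of the convex hull, so
  \begin{equation}
    \label{eq:hull}
    N = \partial \conv A_p(a,b) - \partial \conv A(a,b) .
  \end{equation}

  Set $D = \partial T - \partial \conv A$ and $D_p = \partial T_p - \partial \conv A_p$.
  By \eqref{eq:triangles} and \eqref{eq:hull}, we have $D(a,b) = D_p(a,b)$ for all distinct $p, a, b$.
  Applying (a) to $D$ and then to $D_p$ gives
  $$
    D(a,p) \;=\; - \sum_{b \neq a,p} D(a,b) \;=\; - \sum_{b \neq a,p} D_p(a,b) \;=\; D_p(a,p) \;=\; 0 ,
  $$
  where the last step holds because $p$ is a vertex of no polygon counted in $D_p$.
  As $a \neq p$ are arbitrary, $D = 0$, and hence $D_p = 0$ for every $p$.
  Now apply (b).
\end{proof}

\subsection{Flip-connectivity}
\label{sec:4.2}

It remains to apply Proposition~\ref{prop:classical} to the triangulations provided by Lemma~\ref{lem:deletion}.

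\begin{theorem}
  \label{thm:main}
  If no three points of a finite set $A \subseteq \Rspace^2$ are collinear, then any two level-$2$ hypertriangulations of $A$ are connected by a sequence of flips.
\end{theorem}
\begin{proof}
  Let $U$ be a level-$2$ hypertriangulation, with triangulations $T$ and $T_p$.
  A flip in $T_p$ that keeps $C_p(T)$ replaces only triangles of $W_p$, so its translate by $p$ is a white flip of Type I or II in $U$.
  By Proposition~\ref{prop:classical}, we therefore have the following freedom.
  \begin{itemize}
    \item[$(\ast)$] Flips in $U$ can turn $T_p$ into any triangulation of $A_p$ that contains $C_p(T)$, without changing $T$ or any $T_q$ with $q \neq p$.
  \end{itemize}
  In particular, any two hypertriangulations with the same $T$ are connected.
  Since the triangulations of $A$ are connected by flips (Proposition~\ref{prop:classical} with $C = \emptyset$), it suffices to show that flips in $U$ can realize any single flip from $T$ to a triangulation $T'$.

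  \medskip
  Let this flip replace $\tau$ by $\tau'$ on the four points $Q$, and consider $q \in Q$ with $t_q \in \tau'$.
  The other three triangles spanned by $Q$ have $q$ as a vertex, so $C_q(T')$ consists of $C_q(T)$ and the one additional triangle $t_q$.
  The triangles of $C_q(T')$ do not overlap, so by Proposition~\ref{prop:classical} they lie in a triangulation of $A_q$.
  Use $(\ast)$ to make this triangulation $T_q$.
  Then $t_q \in W_q$, that is, $q + t_q \in U$.

  After doing this for each such $q$, the hypertriangulation contains the white triangles of $H(\tau)$.
  It contains the black ones because $\tau \subseteq T$.
  The flip from $H(\tau)$ to $H(\tau')$ now changes $T$ into $T'$.
\end{proof}

\section{Concluding Remarks}
\label{sec:5}

We end with two comments on the scope of the argument.

\medskip \noindent \textbf{The white regions.}
Lemma~\ref{lem:deletion} shows that $W_p$ tiles the part of $\conv A_p$ left uncovered by $C_p(T)$, which is the part covered by the star of $p$ in $T$.
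The description of the white regions in \cite{EGGHS26} is thus a consequence of the double count, although the proof of Theorem~\ref{thm:main} does not need it.

\medskip \noindent \textbf{Beyond level 2.}
For $n$ points, passing to complementary labels transfers the theorem to level $n-2$, as noted in \cite{EGGHS26}.
Our argument ends in ordinary triangulations because removing one element from a label of size two leaves a single point.
It does not decide flip-connectivity on the levels $3$ to $n-3$.

\end{document}
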